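\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{Cantor, potential and absolute winning\\ by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
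\maketitle

\begin{abstract}
Badziahin, Harrap, Nesharim and Simmons showed that Cantor winning and potential winning are the same property in doubling spaces, that $1$ Cantor winning is the same as absolute winning, and that on the real line the last two also agree with $1/2$ winning. We give short, self-contained proofs. The main step is a pigeonhole argument which replaces Alice's strategy in the potential game by one that forbids boundedly many points at each scale. When the exponent is zero, one point suffices. The theorem of Fishman, Simmons and Urba\'nski that $0$ potential winning implies absolute winning, previously a separate ingredient, is therefore a special case, and it holds without the doubling hypothesis.
\end{abstract}

\section{Introduction and Results}

Sets of badly approximable points are usually null and meagre, and yet countably many of them can have a large intersection. There are two standard ways to prove this. One is to win a game, such as Schmidt's game~\cite{Schmidt}, McMullen's absolute game~\cite{McMullen} or the potential game of Fishman, Simmons and Urba\'nski~\cite{FSU}. The other is to construct generalised Cantor sets, as in~\cite{BPV}, and it led to the Cantor winning sets of Badziahin and Harrap~\cite{BH}. The two methods were identified by Badziahin, Harrap, Nesharim and Simmons~\cite{BHNS}, and passing between these notions is now a common tool (e.g.\ \cite{BNY,Duvall,Ji}). The aim of this note is to simplify the proof of that identification.

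\subsection{Known connections}

The definitions are collected in \S\ref{sec:def}. The main theorem of~\cite{BHNS}, in its Euclidean and its general form, is the following.

\begin{theorem}[{\cite[Theorem 1.5]{BHNS}}]\label{thm:RN}
For $0<\eps_0\le1$, the $\eps_0$ Cantor winning subsets of $\RR^N$ are exactly the $N(1-\eps_0)$ potential winning ones. For $\eps_0=1$ they are exactly the absolute winning ones.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4 and Corollary 3.6]{BHNS}}]\label{thm:main}
Let $X$ be a complete doubling metric space with a splitting structure, let $B_0$ be a ball, and put $Y=A_\infty(B_0)$ and $\delta=\dim_H Y$. Let $E\sub X$ and $0<\eps_0\le 1$.
\begin{itemize}
\item[\textup{(a)}] $E$ is $\eps_0$ Cantor winning on $B_0$ if and only if it is $\delta(1-\eps_0)$ potential winning on $Y$.
\item[\textup{(b)}] $E$ is $1$ Cantor winning on $B_0$ if and only if it is absolute winning on $Y$.
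\end{itemize}
If $A_\infty(B)=B$ for all balls $B$, then \textup{(a)} and \textup{(b)} also hold with ``on every ball'' in place of ``on $B_0$'' and ``on $X$'' in place of ``on $Y$''.
\end{theorem}

Letting $\eps_0$ vary shows that Cantor winning and potential winning coincide whenever $\delta>0$. On the line, Schmidt's game joins the list.

\begin{theorem}[{\cite[Theorem 1.11 and Corollary 1.12]{BHNS}}]\label{thm:half}
For subsets of $\RR$, the properties $1/2$ winning, $1$ Cantor winning and absolute winning are equivalent.
\end{theorem}

In~\cite{BHNS}, a Cantor construction is turned into a potential strategy by summing a geometric series. For the converse, Alice's balls are sorted by size and the game is played in blocks of many levels. Part (b) then rests on two further theorems: absolute winning implies $1$ Cantor winning~\cite[Theorem 12]{BH}, and $0$ potential winning implies absolute winning in doubling spaces~\cite[Theorem C.8]{FSU}. The latter is the substantial one. In its proof (see also the sketch in~\cite[Lemma 2.4]{NS}) Alice greedily reduces a potential function over many consecutive turns, and doubling ensures that each deletion removes a definite proportion of it. Theorem~\ref{thm:half} comes on top of all this. It uses a further Cantor construction, McMullen's theorem that absolute winning implies $\alpha$ winning for $\alpha<1/2$, and a limiting argument in $\alpha$.

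\subsection{New results}

We route these implications through the \emph{$(R,k)$ point game} of Definition~\ref{def:point}. In this game the scale shrinks by a factor $R$ at each turn, and Alice names $k$ points from which Bob must keep away.

\begin{theorem}\label{thm:key}
Let $Z$ be a complete metric space and let $c_0\ge0$. A $c_0$ potential winning subset of $Z$ is $(R,\lfloor R^{c_0}\rfloor)$ point winning for every $R\ge2$.
\end{theorem}

The reason is that $k+1$ well separated places cannot each carry more than a fraction $1/(k+1)$ of the potential. So Alice can forbid all the dangerous places in one move. The proof uses no sorting by size, no blocks of turns, and no geometry beyond the triangle inequality.

This one statement does two jobs. Bob's legal plays against the resulting strategy form the Cantor set required in Theorem~\ref{thm:main}(a). For $c_0=0$ we have $\lfloor R^{c_0}\rfloor=1$, and the game with one point is just the absolute game with fixed scales. This gives Theorem~\ref{thm:main}(b), and also the following statement, which to our knowledge was known only for doubling spaces.

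\begin{corol}\label{cor:FSU}
In every complete metric space, $0$ potential winning sets are absolute winning.
\end{corol}

For Theorem~\ref{thm:half}, the one point that Alice needs is defined by a supremum, directly from her strategy in Schmidt's game. Thus $1/2$ winning implies absolute winning with no use of Cantor sets or potentials.

\begin{rem}
Several ingredients are borrowed. The point game is a variant of the games with several deleted balls in~\cite[Definition 3.1]{BFS} and~\cite[Remark 3.1]{BHNS}, and fixing the scales in the absolute game goes back to~\cite[Proposition 4.5]{FSU}. The potential function is that of~\cite{FSU}. Discarding the places where it exceeds a threshold is a device from the dimension estimates of~\cite{BFS}; here it is combined with a Vitali-type maximal separated set. Lemma~\ref{lem:tree} is the usual tree of plays, as in~\cite{BH,BFS}, and Lemma~\ref{lem:series} is essentially the geometric series argument of~\cite{BHNS}. In \S\ref{sec:half} we use the observation of~\cite{BHNS} that for $\alpha=1/2$ Alice's reply contains Bob's centre, and our supremum refines their Lemma~3.10. Finally, \cite[Theorem C.8]{FSU} also covers games in which Alice deletes neighbourhoods of other sets, such as hyperplanes. We make no claim about those.
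\end{rem}

\section{Background, notation, and definitions}\label{sec:def}

We keep the conventions of~\cite{BHNS}. Balls are closed, and come with a specified centre and a positive radius. Inclusion and disjointness of moves may be read either for sets or as the corresponding inequalities between centres and radii; the proofs are valid for both readings.

\subsection{Schmidt's game, the absolute game and the potential game}

In each game Bob plays balls $D_0\supseteq D_1\supseteq\cdots$ in a complete metric space $(Z,d)$, with $D_0$ arbitrary, and Alice replies to each of them. She wins by default if Bob has no legal move or if his radii do not tend to zero. Otherwise his balls shrink to a point, the \emph{outcome}, and she wins if it belongs to the target set $E$. The set $E$ is winning for a game if Alice has a winning strategy. When $Z$ is a closed subset of a larger space, ``$E$ is winning on $Z$'' refers to the game in $Z$ with target $E\cap Z$. Let $0<\alpha,\beta<1$ and $c>0$.

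In \emph{Schmidt's $(\alpha,\beta)$ game} Alice replies to $D_i$ with a ball $A\sub D_i$ of radius $\alpha\,\rad(D_i)$, and $D_{i+1}\sub A$ must have radius $\beta\,\rad(A)$. A set is \emph{$\alpha$ winning} if it is winning for all $\beta$.

In the \emph{$\beta$ absolute game} she deletes a ball $A$ of radius at most $\beta\,\rad(D_i)$, and $D_{i+1}\sub D_i\setminus A$ must have radius at least $\beta\,\rad(D_i)$. A set is \emph{absolute winning} if it is winning for all $\beta$.

In the \emph{$(c,\beta)$ potential game} a ball $A$ has \emph{weight} $\rad(A)^c$, and Alice deletes a countable, possibly empty, family of balls of total weight at most $(\beta\,\rad(D_i))^c$. Bob must have $\rad(D_{i+1})\ge\beta\,\rad(D_i)$. He need not avoid the deleted balls, but Alice also wins if the outcome lies in one of them. A set is \emph{$c_0$ potential winning} if it is winning for all $c>c_0$ and all $\beta$. In a space of dimension $\delta>0$, it is \emph{potential winning} if this holds for some $0\le c_0<\delta$.

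In the last two games the rule on Bob's radii shows that, for every $t>0$,
\begin{equation}\label{eq:first}
\text{Bob's first ball of radius at most $t$ has radius at least }\min\{\beta t,\rad(D_0)\}.
\end{equation}
If he never plays such a ball, Alice wins by default.

\subsection{Cantor winning}

Let $X$ be a complete metric space. A \emph{splitting structure} consists of an infinite set $U\sub\NN$ closed under products and integer quotients, a totally multiplicative function $f\colon U\to\NN$, and a family $\SSS(B,u)$ of $f(u)$ balls for each ball $B$ and each $u\in U$. These balls lie in $B$, have radius $\rad(B)/u$, have centres at least $2\,\rad(B)/u$ apart, and satisfy $\SSS(B,uv)=\bigcup_{S\in\SSS(B,u)}\SSS(S,v)$.

Fix a ball $B_0$ and $R\in U$ with $R\ge2$. We call $B_0$ the \emph{cell} of level $0$, and the members of $\SSS(B_0,R^n)$ the cells of level $n\ge1$. They form a tree, in which the children of $Q$ are the $f(R)$ members of $\SSS(Q,R)$. The set $A_\infty(B_0)$ consists of the points lying in a cell of every level. It is closed, and it meets every cell by completeness. It does not depend on $R$ \cite[Theorem 1]{BH}, because each member of $\SSS(B_0,u)$ meets the closed set $\bigcup\SSS(B_0,v)$, for all $u,v\in U$. On $\RR^N$ one uses the supremum norm and cuts each cube into $u^N$ equal cubes, so that $A_\infty(B)=B$.

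Given nonnegative numbers $\vr=(r_{m,n})_{0\le m\le n}$, put $\BBB_0=\{B_0\}$ and
\[
\BBB_{n+1}=\{\text{children of members of }\BBB_n\}\setminus(\AAA_{0,n}\cup\dots\cup\AAA_{n,n}).
\]
Here $\AAA_{m,n}$ is any family of level $n+1$ descendants of members of $\BBB_m$ such that each $Q\in\BBB_m$ contains at most $r_{m,n}$ of them. The cells in the families $\BBB_n$ are the \emph{survivors}, and $\KKK=\bigcap_n\bigcup_{Q\in\BBB_n}Q$ is a \emph{$(B_0,R,\vr)$ Cantor set}. By K\"onig's lemma, each point of $A_\infty(B_0)$ is the intersection of a branch of cells, and each point of $\KKK$ is the intersection of a branch of survivors.

\begin{defn}
A set $E$ is \emph{$\eps_0$ Cantor winning on $B_0$} if, for each $0<\eps<\eps_0$ and all sufficiently large $R\in U$, it contains a $(B_0,R,\vr)$ Cantor set with $r_{m,n}\le f(R)^{(n-m+1)(1-\eps)}$. Omitting ``on $B_0$'' means ``on every ball'', and omitting $\eps_0$ means ``for some $\eps_0\in(0,1]$''.
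\end{defn}

\subsection{Doubling spaces}\label{sec:doubling}

Suppose that $X$ is \emph{doubling}: for some $M$, each ball is covered by $M$ balls of half its radius. When working with cells we put $\rho_n=4R^{-n}\rad(B_0)$, so that cells of level $n$ have diameter at most $\rho_n/2$. With $C=M^5$, a constant independent of $R$ and $n$,
\begin{equation}\label{eq:overlap}
\text{a ball of radius at most $4\rho_n$ meets at most $C$ cells of level $n$.}
\end{equation}
Indeed, the centres of these cells are at least $\rho_n/2$ apart and lie in a ball of radius $5\rho_n$, which is covered by $M^5$ balls of radius less than $\rho_n/4$.

We also need the identity \cite[Theorem 3]{BH}
\begin{equation}\label{eq:dim}
f(R)=R^\delta,\qquad\text{where }\delta=\dim_H A_\infty(B_0).
\end{equation}
The covers by cells give $\delta\le\log f(R)/\log R$. The uniform probability measure on branches projects to a measure on $A_\infty(B_0)$ which, by~\eqref{eq:overlap}, gives mass at most $Cf(R)^{-n}$ to each ball of radius $\rho_n$. So the mass distribution principle gives the reverse inequality.

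\section{Connections}

\subsection{The point game}

In this subsection $Z$ is an arbitrary complete metric space and $E\sub Z$.

\begin{defn}\label{def:point}
Let $R\ge2$ be real and let $k\ge1$ be an integer. In the \emph{$(R,k)$ point game} Bob first chooses $\rho_0>0$ and $x_0\in Z$. Put $\rho_n=R^{-n}\rho_0$. Alice replies to $x_n$ with a set $P_n\sub Z$ of at most $k$ points, and Bob then chooses $x_{n+1}\in Z$ with
\begin{equation}\label{eq:rules}
d(x_{n+1},x_n)\le\rho_n/2\qquad\text{and}\qquad d(x_{n+1},p)>4\rho_{n+1}\ \text{ for all }p\in P_n.
\end{equation}
Alice wins if Bob cannot move or if $\lim x_n\in E$. If she has a winning strategy, $E$ is \emph{$(R,k)$ point winning}.
\end{defn}

Since $d(x_{n+1},x_n)+\rho_{n+1}\le\rho_n$, the balls $B(x_n,\rho_n)$ are nested and shrink to $\lim x_n$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $E$ be $c_0$ potential winning and put $k=\lfloor R^{c_0}\rfloor$. Choose $c>c_0$ with $R^c<k+1$, and define $\beta\in(0,1/R)$ by
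\[
\frac1{k+1}+\beta^c=R^{-c}.
\]
Alice submits the balls $D_n=B(x_n,\rho_n)$ as Bob's moves to a winning strategy for the $(c,\beta)$ potential game. They are legal because $\beta<1/R$. Among the balls deleted in reply to $D_0,\dots,D_n$, let $\FFF_n$ consist of those that meet $D_n$, and let $w_n$ be their total weight. Alice will maintain the inequality
\begin{equation}\label{eq:inv}
w_n\le\rho_{n+1}^c .
\end{equation}
It holds for $n=0$, since $w_0\le(\beta\rho_0)^c$.

Assume~\eqref{eq:inv}. Call $x\in Z$ \emph{heavy} if the members of $\FFF_n$ that meet $B(x,\rho_{n+1})$ have total weight greater than $\rho_{n+1}^c/(k+1)$. By~\eqref{eq:inv}, a member of $\FFF_n$ has radius at most $\rho_{n+1}$, so it cannot be counted for two points more than $4\rho_{n+1}$ apart. By~\eqref{eq:inv} again, a set of heavy points with all mutual distances greater than $4\rho_{n+1}$ has at most $k$ elements. Alice plays a maximal such set as $P_n$.

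Every heavy point is within $4\rho_{n+1}$ of $P_n$, so $x_{n+1}$ is not heavy. Each member of $\FFF_{n+1}$ either belongs to $\FFF_n$ and meets $B(x_{n+1},\rho_{n+1})$, or is deleted in reply to $D_{n+1}$. Hence
\[
w_{n+1}\le\frac{\rho_{n+1}^c}{k+1}+(\beta\rho_{n+1})^c=\rho_{n+2}^c,
\]
and~\eqref{eq:inv} persists.

In an infinite play, a deleted ball containing $\lim x_n$ would belong to $\FFF_n$ for all large $n$. This is impossible because $w_n\to0$. The potential strategy is winning, so $\lim x_n\in E$.
\end{proof}

\begin{lemma}\label{lem:abs}
An absolute winning set is $(R,1)$ point winning for all $R\ge2$. Conversely, a set which is $(R,1)$ point winning for all large $R$ is absolute winning.
\end{lemma}

\begin{proof}
For the first statement, Alice submits $B(x_n,\rho_n)$ to her strategy for the $1/R$ absolute game and names the centre of the deleted ball. That ball has radius at most $\rho_{n+1}$, so $B(x_{n+1},\rho_{n+1})$ avoids it by~\eqref{eq:rules}. The submitted moves are therefore legal, and $\lim x_n\in E$.

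For the converse, fix $\beta$ and a large $R\ge8/\beta^2$, and put $\rho_0=2\,\rad(D_0)$. Let $D^{(n)}$ be Bob's first ball of radius at most $\rho_n/2$ in the $\beta$ absolute game. By~\eqref{eq:first}, $\rad(D^{(n)})\ge\beta\rho_n/2>\rho_{n+1}/2$, so these balls occur at distinct turns. Alice submits the centre $x_n$ of $D^{(n)}$ to her point strategy, obtains a point $p$ (arbitrary if $P_n$ is empty), and deletes $B(p,4\rho_{n+1})$. This is allowed because $4\rho_{n+1}\le\beta^2\rho_n/2$. At other turns she plays arbitrarily. Then $x_{n+1}\in D^{(n)}\setminus B(p,4\rho_{n+1})$, which gives~\eqref{eq:rules}. So the outcome $\lim x_n$ lies in $E$.
\end{proof}

Corollary~\ref{cor:FSU} is now the case $c_0=0$ of Theorem~\ref{thm:key}.

\subsection{Cantor, absolute, and potential winning}

Let $X$, $B_0$, $Y$, $\delta$, $E$ and $\eps_0$ be as in Theorem~\ref{thm:main}, put $c_0=\delta(1-\eps_0)$, and let $Z$ be either $Y$ or $X$. Given $R\in U$ with $R\ge2$, we take $\rho_n$ and $C$ from \S\ref{sec:doubling}, and choose a point $y_Q\in Q\cap Y$ in every cell $Q$.

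\begin{lemma}\label{lem:tree}
If $E$ is $(R,k)$ point winning on $Z$, then it contains a $(B_0,R,\vr)$ Cantor set with $r_{n,n}=C^2k$ and $r_{m,n}=0$ for $m<n$.
\end{lemma}

\begin{proof}
Fix a winning strategy, and let Bob choose $\rho_0=4\,\rad(B_0)$. Let a cell $Q_n$ with ancestors $Q_0,\dots,Q_{n-1}$ survive if $y_{Q_0},\dots,y_{Q_n}$ are legal moves against this strategy. The first condition in~\eqref{eq:rules} always holds. So a child of a survivor $Q_n$ is removed only if it meets $B(p,4\rho_{n+1})$ for some $p\in P_n$, and by~\eqref{eq:overlap} there are at most $Ck$ such children. A cell of level $n$ meets at most $C$ cells of its own level, so it contains at most $C^2k$ removed cells of level $n+1$. Each branch of survivors shrinks to the outcome of a legal play, and hence the resulting Cantor set lies in $E$.
\end{proof}

\begin{lemma}\label{lem:series}
If $E$ is $\eps_0$ Cantor winning on $B_0$, then $E\cup(Z\setminus Y)$ is $c_0$ potential winning on $Z$.
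\end{lemma}

\begin{proof}
Fix $c>c_0$, $\beta$ and Bob's opening ball $D_0$. Put $\kappa=\min\{\beta,\rad(D_0)/\rho_0\}$, and choose $0<\eps<\eps_0$ with $s:=\delta(1-\eps)<c$. By~\eqref{eq:dim}, we may take $R\in U$ so large that $E$ contains a Cantor set $\KKK$ with $r_{m,n}\le R^{s(n-m+1)}$, and also
\[
R>1/\kappa,\qquad \frac{C}{R^{c-s}-1}\le(\beta\kappa)^c .
\]
Let $D^{(m)}$ be Bob's first ball of radius at most $\rho_m$. By~\eqref{eq:first}, $\rad(D^{(m)})\ge\kappa\rho_m>\rho_{m+1}$, so these balls occur at distinct turns. In reply to $D^{(m)}$, Alice deletes $B(y_A,\rho_{n+1})\supseteq A\cap Z$ for every $n\ge m$ and every $A\in\AAA_{m,n}$ contained in a member of $\BBB_m$ that meets $D^{(m)}$. At other turns she deletes nothing. This is legal, since by~\eqref{eq:overlap} the total weight is at most
\[
C\sum_{j\ge1}R^{sj}\rho_{m+j}^c=\frac{C\rho_m^c}{R^{c-s}-1}\le\big(\beta\,\rad(D^{(m)})\big)^c .
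\]
Suppose that the outcome $x$ lies in $Y\setminus E$, and take a branch $(Q_n)$ shrinking to $x$. As $x\notin\KKK$, the branch has a first nonsurvivor $Q_{n+1}$, which lies in some $\AAA_{m,n}$. Its ancestor $Q_m\in\BBB_m$ meets $D^{(m)}$ at $x$. So $x$ lies in a deleted ball, and Alice wins.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:RN} and~\ref{thm:main}]
Take $Z=Y$ and consider the following statements:
\begin{itemize}
\item[(i)] $E$ is $\eps_0$ Cantor winning on $B_0$;
\item[(ii)] $E$ is $c_0$ potential winning on $Z$;
\item[(iii)] $E$ is $(R,\lfloor R^{c_0}\rfloor)$ point winning on $Z$ for all $R\ge2$.
\end{itemize}
Lemma~\ref{lem:series} gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm:key} gives (ii)$\Rightarrow$(iii). If $\delta>0$, Lemma~\ref{lem:tree} gives (iii)$\Rightarrow$(i), because $C^2R^{c_0}\le R^{\delta(1-\eps)}=f(R)^{1-\eps}$ for $\eps<\eps_0$ and large $R$. If $\delta=0$, then (i) holds for every set, since the only cell of level $1$ may be removed. This proves (a). When $\eps_0=1$, Lemma~\ref{lem:abs} says that (iii) is equivalent to absolute winning on $Z$, which proves (b).

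Now suppose that $A_\infty(B)=B$ for all $B$. Take $Z=X$ and require (i) for every ball $B_0$; by~\eqref{eq:dim}, $\delta$ is the same for all of them. For (i)$\Rightarrow$(ii), Alice applies Lemma~\ref{lem:series} with $B_0$ containing Bob's opening ball, so that the outcome lies in $Y$. The rest of the argument is unchanged. Theorem~\ref{thm:RN} is the case $X=\RR^N$, $\delta=N$.
\end{proof}

\begin{rem}
The same proof applies if the games in $\RR^N$ are played with the balls of another norm. Keep the cubes as cells, let $\rho_0$ be twice the diameter of $B_0$ in that norm, and adjust $C$ in~\eqref{eq:overlap}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:half}}\label{sec:half}

By Theorem~\ref{thm:RN}, it remains to compare $1/2$ winning with absolute winning.

\begin{proof}[Proof that $1/2$ winning implies absolute winning]
Fix $R\ge6$ and a winning strategy for Schmidt's $(1/2,2/R)$ game. By Lemma~\ref{lem:abs}, it is enough to win the $(R,1)$ point game. Alice keeps an auxiliary play of Schmidt's game, consistent with this strategy, such that when $x_n$ has been chosen
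\begin{equation}\label{eq:aux}
\text{$B(y,2\rho_n)$ is a legal next move for Bob for every $y\in B(x_n,\rho_n)$.}
\end{equation}
For $n=0$ the empty play has this property.

Assume~\eqref{eq:aux} and write $B(x_n,\rho_n)=[a,b]$. For $y\in[a,b]$, let $F(y)$ be the strategy's reply to $B(y,2\rho_n)$. It is half as long as $B(y,2\rho_n)$, so it contains $y$. It therefore meets $[a,b]$, and since it has the same length, it contains $a$ or $b$. In particular $a\in F(a)$, and Alice can name the point
\[
p=\sup\{y\in[a,b]: a\in F(y)\}.
\]
By~\eqref{eq:rules} and $R\ge6$, the interval $[u,v]=B(x_{n+1},3\rho_{n+1})$ lies in $[a,b]\setminus\{p\}$. If $v<p$, choose $y\in(v,b]$ with $a\in F(y)$. If $u>p$, choose $y=u$, so that $b\in F(y)$. In both cases $[u,v]\sub F(y)$. Appending $B(y,2\rho_n)$ and $F(y)$ to the auxiliary play thus gives~\eqref{eq:aux} for $n+1$. Since $x_{n+1}\in F(y)$ at every step, $\lim x_n$ is the outcome of the auxiliary play, and so lies in $E$.
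\end{proof}

\begin{proof}[Proof that absolute winning implies $1/2$ winning]
We use Schmidt's device of moving repeatedly in one direction~\cite{Schmidt}. Given $\beta$, put $\gamma=(\beta/2)^2$. In the $(1/2,\beta)$ game, Alice submits each of Bob's even-numbered moves $D_{2n}=B(x,r)$ to her strategy for the $\gamma$ absolute game. By symmetry, suppose that the deleted ball has centre at most $x$, so that it lies in $(-\infty,x+\gamma r]$. On her next two turns Alice takes the right half of Bob's interval. Then $D_{2n+1}$ has centre at least $x+\beta r/2$, so $D_{2n+2}\sub[x+\beta r/2,\infty)$. As $\gamma<\beta/2$ and $\rad(D_{2n+2})=\gamma r$, this is a legal move in the absolute game. Hence the outcome lies in $E$.
\end{proof}

\end{document}
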